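\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[numbers]{natbib}
\usepackage[scale=0.75]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}
\newtheorem{coro}{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}
\title{Existence and Nonexistence of Equilibrium in Krusell--Smith Economies with Continuous Aggregate Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the existence of sequential competitive equilibrium in Krusell--Smith economies does not extend from discrete to continuously distributed aggregate shocks. For every discount factor and every coefficient of relative risk aversion above one, we construct an economy with concave technologies and countably many individual states that has no equilibrium adapted to the aggregate shocks. We also prove that an equilibrium exists if the individual states and initial wealth levels are finite in number, or if public information is nowhere equivalent to the information in the shocks. The first of these results covers the Cobb--Douglas economy with Gaussian AR(1) log productivity.
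\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec-intro}

The economy of Krusell and Smith \cite{KS1998} is the benchmark model of business cycles with heterogeneous households. A continuum of households face uninsurable income risk and save in capital, while aggregate shocks move the technology and the income risk itself. The existence of a sequential competitive equilibrium was studied in \cite{Miao2006}, \cite{CS2016} and \cite{Cao2020}. These papers work on an event tree, with finitely or countably many aggregate states at each date, so that bounded sets of price processes are relatively compact in the product topology.\footnote{A different approach to the Aiyagari--Bewley growth model, based on a monotonicity property of the equilibrium conditions, is developed in \cite{Prohl2018}. No such property is used here.}

In applications the aggregate shock often has a density, the leading case being a Gaussian autoregression. Compactness is then lost. For finitely many agents there are existence theorems with a continuum of shocks, under various assumptions; see \cite{AMP1996} and \cite{BKK2017}. To our knowledge, it has remained open whether a Krusell--Smith economy with continuously distributed aggregate shocks must have an equilibrium. This paper shows that the answer is negative, and gives two conditions under which it is positive.

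Our first result concerns economies with finitely many individual states, where the initial state also determines initial wealth. Theorem~\ref{thm-finite} shows that they have an equilibrium adapted to the aggregate shocks. The shocks may be unbounded and non-Markov, and the fundamentals need only be measurable functions of them.

Our second result allows countably many individual states. Theorem~\ref{thm-sunspot} gives an equilibrium whenever public information is nowhere equivalent, in the sense of \cite{HSS2017}, to the information in the fundamental shock. This amounts to the presence of an atomless sunspot.\footnote{Sunspots are used in \cite{DGMM1994} to obtain ergodic Markov equilibria for finitely many agents. Here they serve to obtain any equilibrium at all.}

Our third and main result is that the sunspot cannot be dropped. Theorem~\ref{thm-non} presents an economy with identical CRRA preferences and concave technologies in which every equilibrium interest rate must depend on an event independent of the fundamentals. Without such an event there is no equilibrium, even if prices may depend on the whole history. Other nonexistence examples, such as those in \cite{MZ1996} and \cite{Debt2026}, involve short positions or inherited debt. In our economy nobody can borrow, and labor endowments are bounded away from zero.

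Section~\ref{sec-basics} describes the model. The existence theorems are stated in Section~\ref{sec-exist}, and the nonexistence theorem in Section~\ref{sec-non}. Their proofs occupy Sections~\ref{sec-proof} and \ref{sec-proof-non}.

\section{Basics}\label{sec-basics}

The public news of one period is a draw from a complete probability space $(T,\cT,\lambda)$. Its fundamental part is a uniformly distributed mapping $\xi\colon T\to[0,1]$, which generates a sub-$\sigma$-algebra $\cF$. Independent draws $\omega_1,\omega_2,\ldots$ are made at dates $1,2,\ldots$. Put $\xi_t=\xi(\omega_t)$, $\cT_t=\sigma(\omega_1,\ldots,\omega_t)$ and $\cF_t=\sigma(\xi_1,\ldots,\xi_t)$, with $\cT_0$ and $\cF_0$ trivial. The case without sunspots is $\cT=\cF$, up to null sets.\footnote{Any real shock process with atomless conditional distributions has this form. Its conditional probability integral transforms $\xi_t$ are independent and uniform, and generate its filtration.}

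There is a unit mass of households with discount factor $\beta\in(0,1)$ and utility $u(c)=c^{1-\gamma}/(1-\gamma)$, where $\gamma\ge1$ and $\gamma=1$ means $u=\log$. Individual states lie in a finite or countable set $S$ and have initial distribution $p_0$. Initial wealth is a bounded function $a_0\colon S\to\bR_+$ with mean $K_0>0$. The fundamentals at date $t$ are the following Borel functions of $(\xi_1,\ldots,\xi_t)$:
\begin{enumerate}
\item the probabilities $\pi_t(s,s')$ of moving from $s$ at date $t-1$ to $s'$ at date $t$, for $t\ge1$;
\item the labor endowments $\ell_t(s)$;
\item a concave, continuously differentiable function $f_t$ on $(0,\infty)$, which gives output, including undepreciated capital, when one unit of labor is employed.
\end{enumerate}
Let $H_t=S^{t+1}$. As usual, the probability
$$p_t(h)=p_0(s_0)\pi_1(s_0,s_1)\cdots\pi_t(s_{t-1},s_t)$$
of an individual history $h=(s_0,\ldots,s_t)\in H_t$, given the public news, is also the mass of households with that history. Labor is normalized so that $\sum_hp_t(h)\ell_t(s_t)=1$. The factor prices at capital stock $k$ are $R_t(k)=f_t'(k)$ and $w_t(k)=f_t(k)-kf_t'(k)$.

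We assume throughout that there are $\alpha\in(0,1)$, $\delta\in(0,1]$ and finite Borel functions $Z_t\ge1$ of $(\xi_1,\ldots,\xi_t)$, with $\sup_t\bE Z_t^q<\infty$ for every $q\ge1$, such that for all $s\in S$ and $k>0$,
\begin{equation}\label{eq-ass}
\frac1{Z_t}\le\ell_t(s)\le Z_t,\qquad
\frac{k^\alpha}{Z_t}\le w_t(k)\le Z_tk^\alpha,\qquad
\frac{k^\alpha}{Z_t}\le kR_t(k)\le Z_tk^\alpha+(1-\delta)k.
\end{equation}
Such a collection of data is called an \emph{economy}.

Given a capital process $(K_t)$, write $R_t=R_t(K_t)$ and $w_t=w_t(K_t)$. A \emph{plan} consists of $\cT_t$-measurable savings $a_{t+1}(h)\ge0$, for $t\ge0$ and $h\in H_t$, such that
\begin{equation}\label{eq-budget}
c_t(h)=R_ta_t(h^-)+w_t\ell_t(s_t)-a_{t+1}(h)>0.
\end{equation}
Here $h^-=(s_0,\ldots,s_{t-1})$, and $a_0(h^-)$ means $a_0(s_0)$. We call $c_t(h)+a_{t+1}(h)$ the \emph{resources} of the household.

\begin{defn}
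An \textbf{equilibrium} is a capital process with values in $(0,\infty)$ and a plan such that
\begin{equation}\label{eq-clear}
K_{t+1}=\sum_{h\in H_t}p_t(h)a_{t+1}(h)\quad\text{almost surely, for all }t\ge0,
\end{equation}
and, from every initial state of positive mass, the expected value of $\sum_t\beta^tu(c_t)$ is finite and is not exceeded by any other plan at the same prices.
\end{defn}

The next notion is due to He, Sun and Sun \cite{HSS2017}.

\begin{defn}
We call $\cT$ \textbf{nowhere equivalent} to $\cF$ if there is no $D\in\cT$ of positive measure on which the traces of $\cT$ and $\cF$ agree up to null sets.
\end{defn}

\section{Existence of equilibrium}\label{sec-exist}

When $S$ is finite, only finitely many Euler equations link one date to the next, although their number grows without bound over time. This is enough to dispense with sunspots.

\begin{thm}\label{thm-finite}
Every economy in which $S$ is finite has an equilibrium such that $a_{t+1}$ and $K_{t+1}$ are $\cF_t$-measurable for all $t$.
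\end{thm}

\begin{coro}
Let output be $e^{z_t}K^\alpha L^{1-\alpha}$ and the depreciation rate be $\delta\in(0,1]$. Suppose that $z_t=\varrho z_{t-1}+\epsilon_t$, where $z_0$ is given, $|\varrho|<1$, and the $\epsilon_t$ are i.i.d.\ nondegenerate Gaussian variables. Suppose that individual labor efficiency takes finitely many positive values, with transition probabilities that depend measurably on $z_1,\ldots,z_t$. Then, for every $\gamma\ge1$ and every finitely supported initial distribution of wealth and efficiency with $K_0>0$, there is an equilibrium adapted to $(z_t)$.
\end{coro}

\begin{proof}
Let $\xi_t$ be the probability integral transform of $\epsilon_t$, and include initial wealth in the individual state. Average efficiency $L_t$ lies between two positive constants. Take $\ell_t$ to be efficiency divided by $L_t$, and $f_t(k)=e^{z_t}L_t^{1-\alpha}k^\alpha+(1-\delta)k$. Then \eqref{eq-ass} holds with $Z_t$ a constant multiple of $e^{|z_t|}$.
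\end{proof}

For infinite $S$, the restriction on heterogeneity is replaced by a condition on information.

\begin{thm}\label{thm-sunspot}
If $\cT$ is nowhere equivalent to $\cF$, then every economy has an equilibrium.
\end{thm}

\section{Nonexistence of equilibrium}\label{sec-non}

Since the fundamental shock is itself atomless, one might expect it to supply whatever randomization is needed, as it does in Theorem~\ref{thm-finite}. The following theorem shows that it does not.

\begin{thm}\label{thm-non}
Let $\beta\in(0,1)$, $\gamma>1$ and $\theta\in(0,1)$. There is an economy with these preference parameters, with $S$ countable and $Z_t$ constant, that has an equilibrium only if $\cT$ contains an event of probability $\theta$ which is independent of $\cF$. In particular, this economy has no equilibrium when $\cT=\cF$.
\end{thm}

The fundamentals of this economy depend continuously on the single shock $z=\xi_1$, and are deterministic and constant from date $3$ on. They are therefore driven by a time-homogeneous Markov process on a compact space. The interest rate set at date $1$ takes one of two values according to the sign of a power series in $z$, whose coefficients are determined by savings at date $0$. The Euler equations force this series to vanish identically, and then force the lower rate to occur with probability $\theta$ given $z$.\footnote{Games that force randomization conditional on an atomless signal go back to \cite{RR1982}; see also \cite{KRS1999}. In \cite{HSS2017} and \cite{HS2013}, events independent of a given $\sigma$-algebra are extracted from equilibria of large games. A continuum of stage equilibria combined with an intertemporal feedback also underlies the stochastic game of \cite{LM2015}.}

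\begin{rmk}
The example is not claimed to be robust. Its technologies at dates $1$ and $2$ have affine pieces and are not Cobb--Douglas. Our theorems do not decide the case without sunspots in which there are finitely many income states but infinitely many initial wealth levels. Also, the necessary condition in Theorem~\ref{thm-non} is weaker than the sufficient condition in Theorem~\ref{thm-sunspot}.
\end{rmk}

\section{Proofs of Theorems~\ref{thm-finite} and \ref{thm-sunspot}}\label{sec-proof}

We first solve the Euler equations on an enlarged probability space, and then transfer the solution to the given space one date at a time.\footnote{The first step resembles the construction of weak solutions of mean field games in \cite{CDL2016}. Removing randomization while preserving conditional expectations is a standard device for stochastic games and for economies with finitely many agents; see \cite{MP2003}, \cite{HS2017} and \cite{BKK2017}.}

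\subsection{Preliminary lemmas}

Consider any probability space carrying the sequence $(\xi_t)$, and any filtration $(\cG_t)$ with $\cF_t\subseteq\cG_t$. For $h\in H_t$, let
$$v_{t+1}(h)=\beta R_{t+1}\sum_{s\in S}\pi_{t+1}(s_t,s)\,u'(c_{t+1}(h,s)).$$
Also let $C_t=\sum_hp_t(h)c_t(h)$ and $m_t=\sup_hu'(c_t(h))a_{t+1}(h)$.

\begin{defn}
An \textbf{Euler path} of horizon $N\le\infty$ for $(\cG_t)$ consists of $\cG_t$-measurable savings $a_{t+1}(h)\ge0$ with the following properties. Condition \eqref{eq-budget} holds at all dates $t\le N$. For $t<N$, the capital stock defined by \eqref{eq-clear} lies in $(0,\infty)$, and
\begin{equation}\label{eq-euler}
u'(c_t(h))\ge\bE[v_{t+1}(h)\mid\cG_t],\quad\text{with equality if }a_{t+1}(h)>0.
\end{equation}
Finally, $a_{N+1}=0$ if $N<\infty$, and $\sup_t\bE m_t<\infty$ if $N=\infty$.
\end{defn}

\begin{lem}\label{lem-agg}
If $C_t$ and $C_{t+1}$ are finite and the inequality in \eqref{eq-euler} holds whenever $p_t(h)>0$, then
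$$u'(C_t)\ge\beta\,\bE[R_{t+1}u'(C_{t+1})\mid\cG_t].$$
\end{lem}

\begin{proof}
Multiply the inequality by $p_t(h)c_t(h)^{1+\gamma}$ and sum over $h$. The function $(x,y)\mapsto x^{1+\gamma}y^{-\gamma}$ is convex on $(0,\infty)^2$. Jensen's inequality for the weights $p_{t+1}$ therefore gives $C_t\ge\beta\,\bE[R_{t+1}C_t^{1+\gamma}C_{t+1}^{-\gamma}\mid\cG_t]$.
\end{proof}

\begin{lem}\label{lem-bounds}
There are $\cG_t$-measurable variables $B_t\ge1$ such that, along every Euler path and at every date up to its horizon,
\begin{equation}\label{eq-bounds}
\max\{K_t,\ 1/K_t,\ R_t,\ w_t\ell_t(s_t),\ u'(c_t(h)),\ m_t\}\le B_t\quad\text{for all }h\in H_t.
\end{equation}
For each $q\ge1$, $\bE B_t^q$ is bounded uniformly in $t$ and in the filtration. If each $\cG_t$ is independent of $(\xi_j)_{j>t}$, then $B_t$ can be taken to be a Borel function of $(\xi_1,\ldots,\xi_t)$.
\end{lem}

\begin{proof}
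Call a nonnegative adapted sequence \emph{tame} if it has the two properties asserted for $(B_t)$ in the last two sentences. Sums, products and positive powers of tame sequences are tame. So are geometrically weighted sums of past terms, or of conditional expectations of future terms.

Summing \eqref{eq-budget} gives $C_t+K_{t+1}=f_t(K_t)\le2Z_tK_t^\alpha+(1-\delta)K_t$. By Young's inequality,
$$K_{t+1}\le(1-\delta/2)K_t+\mathrm{const}\cdot Z_t^{1/(1-\alpha)},$$
so $K_t$ has a tame upper bound.

Suppose that $t<N$ and $K_{t+1}\le1$. Then $R_{t+1}\ge Z_{t+1}^{-1}K_{t+1}^{\alpha-1}$ and $C_{t+1}\le3Z_{t+1}K_{t+1}^\alpha$. Lemma~\ref{lem-agg} and Jensen's inequality give $C_t\le Y_tK_{t+1}^\nu$, where
$$\nu=\alpha+\frac{1-\alpha}{\gamma}\in(\alpha,1],\qquad
Y_t=3\big(\beta^{-1}\bE[Z_{t+1}^{1+\gamma}\mid\cG_t]\big)^{1/\gamma}.$$
Hence $Z_t^{-1}K_t^\alpha\le C_t+K_{t+1}\le(1+Y_t)K_{t+1}^\nu$. Using Young's inequality again, we obtain, whether or not $K_{t+1}\le1$,
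$$\frac1{K_{t+1}}\le1+\frac{\alpha}{\nu}\cdot\frac1{K_t}+\big(Z_t(1+Y_t)\big)^{1/(\nu-\alpha)}.$$
Thus $1/K_t$ has a tame upper bound. By \eqref{eq-ass}, so do $R_t$ and $w_t\ell_t(s)$. Moreover $w_t\ell_t(s)\ge e_t$ for a sequence $(e_t)_{t\ge0}$, not depending on the path, whose reciprocal is tame.

For $c,e>0$ we have $u'(c)(c-e)\le e^{1-\gamma}$. Multiply \eqref{eq-euler} by $a_{t+1}(h)$, which makes it an equality, and substitute $R_{t+1}a_{t+1}=c_{t+1}-w_{t+1}\ell_{t+1}+a_{t+2}$. This gives
$$m_t\le\beta\,\bE[e_{t+1}^{1-\gamma}+m_{t+1}\mid\cG_t].$$
Iterating and using the terminal condition, we get
$$m_t\le\bar m_t:=\sum_{j\ge1}\beta^j\,\bE[e_{t+j}^{1-\gamma}\mid\cG_t],$$
and $(\bar m_t)$ is tame. Finally, one of $c_t(h)$ and $a_{t+1}(h)$ is at least $e_t/2$. Therefore $u'(c_t(h))\le u'(e_t/2)+2\bar m_t/e_t$. Let $B_t$ be one plus the sum of these bounds.
\end{proof}

By induction, at the prices of an Euler path, the date-$t$ resources under any plan are at most
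\begin{equation}\label{eq-res}
\bar x_t=\big(\textstyle\sup_sa_0(s)+t+1\big)B_0\cdots B_t.
\end{equation}

\begin{lem}\label{lem-verify}
An Euler path of infinite horizon for $(\cT_t)$ is an equilibrium.
\end{lem}

\begin{proof}
Fix an initial state, and let $\bE$ also integrate over individual histories. Since $\bE\log\bar x_t=O(t+1)$, the positive part of lifetime utility is integrable under every plan. Since $c_t\ge B_t^{-1/\gamma}$, the given plan has finite expected utility. Let $(a',c')$ be another plan. All the terms below are integrable by \eqref{eq-bounds} and \eqref{eq-res}, except possibly for the negative part of $u(c_t')$. Concavity and summation by parts give
\begin{align*}
\sum_{t=0}^n\beta^t\bE[u(c_t')-u(c_t)]
\le{}&\sum_{t=0}^{n-1}\beta^t\bE\Big[\big(\bE[v_{t+1}(h)\mid\cT_t]-u'(c_t(h))\big)\big(a_{t+1}'(h)-a_{t+1}(h)\big)\Big]\\
&+\beta^n\bE[u'(c_n)(a_{n+1}-a_{n+1}')],
\end{align*}
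where the inner conditional expectation is computed for fixed $h$. Each term of the sum on the right is nonpositive by \eqref{eq-euler}. The last term is at most $\beta^n\bE B_n$, which tends to zero.
\end{proof}

\begin{lem}\label{lem-tree}
Let $N<\infty$. If $\xi_1,\ldots,\xi_N$ are replaced by independent variables with finite supports, then there is an Euler path of horizon $N$ for their natural filtration.
\end{lem}

\begin{proof}
The event tree is finite. At a node of date $t<N$, let
$$\psi_t(k)=\big(\beta\,\bE[R_{t+1}(k)u'(f_{t+1}(k))\mid\cF_t]\big)^{-1/\gamma}.$$
By \eqref{eq-ass}, $\psi_t(k)\to0$ as $k\to0$. Put $k_0^-=k_0^+=K_0$. Choose constants $0<k_{t+1}^-<k_{t+1}^+$ successively so that, at all nodes,
$$f_t(k_t^+)\le k_{t+1}^+,\qquad k_{t+1}^-+\psi_t(k_{t+1}^-)<w_t(k_t^-).$$

Assign a value $K_{t+1}\in[k_{t+1}^-,k_{t+1}^+]$ to each node of date $t<N$. Labor incomes are then bounded above and away from zero. Backward induction gives a unique optimal saving at every individual history; it satisfies \eqref{eq-budget} and \eqref{eq-euler}, and is continuous in the assignment. Savings are uniformly bounded, so aggregate saving $\hat K_{t+1}$ is also continuous. By Brouwer's theorem, there is an assignment in which each $K_{t+1}$ is the projection of $\hat K_{t+1}$ on $[k_{t+1}^-,k_{t+1}^+]$.

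Put $\hat K_0=K_0$. If $\hat K_t\le K_t$, then $C_t+\hat K_{t+1}\le f_t(K_t)\le k_{t+1}^+$, and hence $\hat K_{t+1}\le K_{t+1}$. By induction, $\hat K_t\le K_t$ and $C_t\le f_t(K_t)$ at all dates. If $\hat K_{t+1}<K_{t+1}$ at some node, then $K_{t+1}=k_{t+1}^-$ there, and $C_t\le\psi_t(k_{t+1}^-)$ by Lemma~\ref{lem-agg}. Since the wage is nondecreasing in capital,
$$w_t(k_t^-)\le C_t+\hat K_{t+1}\le\psi_t(k_{t+1}^-)+k_{t+1}^-,$$
a contradiction. Thus \eqref{eq-clear} holds.
\end{proof}

\subsection{A solution on an enlarged space}

Write $y_t=(\xi_1,\ldots,\xi_t,a_1,\ldots,a_{t+1})$. This is a point of the Polish space $\bY_t=[0,1]^t\times\prod_{j\le t}\bR_+^{H_j}$. We identify $y_{t+1}$ with $(y_t,\xi_{t+1},a_{t+2})$.

\begin{lem}\label{lem-weak}
On some probability space there is an Euler path of infinite horizon for the filtration $\cG_t=\sigma(y_t)$ such that $\xi_{t+1}$ is independent of $y_t$ for every $t$.
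\end{lem}

\begin{proof}
Fix $n$. Let $\eta^n$ be the vector of fractional parts of $n\xi_1,\ldots,n\xi_n$, and put $\cG_t^n=\sigma(\eta^n)\vee\cF_t$. Given $\eta^n$, the variables $\xi_1,\ldots,\xi_n$ are independent, and each is uniform on a grid of $n$ points with spacing $1/n$. Lemma~\ref{lem-tree} gives an Euler path of horizon $n$ for each value of $\eta^n$. Such paths are described by countably many Borel conditions on $\eta^n$ and the savings. The Jankov--von Neumann selection theorem therefore yields an Euler path $a^n$ of horizon $n$ for $(\cG_t^n)$. Extend it by zero, and let $B^n$ be the bounds from Lemma~\ref{lem-bounds}.

Let $\Theta=(\xi_t,\pi_t,\ell_t,R_t(\cdot),w_t(\cdot))_t$, with the topology of locally uniform convergence on the price functions and the product topology otherwise. By \eqref{eq-res} and the moment bounds, the laws of $(\Theta,a^n,B^n)$ are tight. After passing to a subsequence and a Skorokhod representation, we may assume that these vectors converge almost surely to some $(\Theta,a,B)$. The law of the first component does not depend on $n$. Hence the limiting fundamentals are the given functions of the limiting shocks.

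By Scheff\'e's lemma, the probability vectors $p_t$ and $\pi_t(s,\cdot)$ converge in total variation. The bounds \eqref{eq-bounds} and \eqref{eq-res} are uniform in $h$. It follows that $K_t^n$, $c_t^n(h)$ and $v_{t+1}^n(h)$ converge almost surely to the corresponding quantities for $a$, and that these satisfy \eqref{eq-bounds} with the limit $B_t$. In particular $0<K_t<\infty$, $c_t(h)>0$, and $\sup_t\bE m_t<\infty$ by Fatou's lemma.

Fix $t$ and $h$, and put $\Delta^n=u'(c_t^n(h))-v_{t+1}^n(h)$. For $n>t$ and every bounded continuous $g\ge0$ on $\bY_t$,
$$\bE[g(y_t^n)\Delta^n]\ge0,\qquad\bE[a_{t+1}^n(h)\Delta^n]=0.$$
The integrands are bounded in $L^2$, so both relations hold for the limit $\Delta$. The first gives $\bE[\Delta\mid y_t]\ge0$, and the second then gives $a_{t+1}(h)\bE[\Delta\mid y_t]=0$. This is \eqref{eq-euler}.

Finally, for continuous $\phi$, the Riemann sum $\bE[\phi(\xi_{t+1})\mid\cG_t^n]$ converges uniformly to $\int_0^1\phi$. Hence $\bE[g(y_t)\phi(\xi_{t+1})]=\bE[g(y_t)]\int_0^1\phi$ in the limit, which proves the independence.
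\end{proof}

Fix such a path. Each $\cG_t$ is independent of $(\xi_j)_{j>t}$, so Lemma~\ref{lem-bounds} gives \eqref{eq-bounds} with Borel functions $B_t=B_t(\xi_1,\ldots,\xi_t)$. Let $Q_t(\cdot\mid y_t,\xi_{t+1})$ be a regular conditional distribution of $a_{t+2}$. Then $(y_t)$ is a Markov chain that moves from $y$ to $(y,x,a)$ with probability $Q_t(\mathrm{d}a\mid y,x)\rmd x$. Regard $v_{t+1}$ as a Borel function on $\bY_{t+1}$, equal to zero where it is undefined, and put
$$V_t(y)=\int_0^1\!\!\int v_{t+1}(y,x,a)\,Q_t(\mathrm{d}a\mid y,x)\rmd x.$$

Call a point of $\bY_t$ \emph{admissible} if its capital stocks lie in $(0,\infty)$ and it satisfies \eqref{eq-budget}, \eqref{eq-euler} and \eqref{eq-bounds} at date $t$, with $V_t$ in place of the conditional expectation. Let $G_t$ be the Borel set of $y\in\bY_t$ such that the chain started at $y$ almost surely produces a sequence all of whose initial segments are admissible. Then $G_0$ is nonempty. Moreover, the chain moves almost surely from any point of $G_t$ into $G_{t+1}$.

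Return to the original probability space and fix $\hat y_0\in G_0$. Suppose that we can construct adapted variables $\hat y_{t+1}=(\hat y_t,\xi_{t+1},\hat a_{t+2})$ such that, almost surely,
\begin{equation}\label{eq-step}
\hat y_{t+1}\in G_{t+1},\qquad\bE[v_{t+1}(\hat y_{t+1})\mid\cT_t]=V_t(\hat y_t).
\end{equation}
By admissibility, $\hat a$ is then an Euler path of infinite horizon for $(\cT_t)$. By Lemma~\ref{lem-verify}, it is an equilibrium. It remains to achieve \eqref{eq-step}, given $\hat y_t\in G_t$.

\subsection{Proof of Theorem~\ref{thm-finite}}

We use the conditional Lyapunov theorem of Dynkin and Evstigneev \cite{DE1976} in the following form. Let $\mathcal{A}$ contain a uniform variable independent of the sub-$\sigma$-algebra $\mathcal{B}$. Let $v^0,\ldots,v^d$ be integrable $\mathcal{A}$-measurable vectors in $\bR^d$, and let $\mu_0,\ldots,\mu_d$ be nonnegative $\mathcal{A}$-measurable weights with sum one. Then there is an $\mathcal{A}$-measurable partition $E_0,\ldots,E_d$ such that
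$$\bE\Big[\sum_j1_{E_j}v^j\Bigm|\mathcal{B}\Big]=\bE\Big[\sum_j\mu_jv^j\Bigm|\mathcal{B}\Big].$$

Assume inductively that $\hat y_t$ is $\cF_t$-measurable, and let $d=|H_t|<\infty$. Almost surely, $Q_t(\cdot\mid\hat y_t,\xi_{t+1})$ is concentrated on
$$\Gamma=\{a\colon(\hat y_t,\xi_{t+1},a)\in G_{t+1}\}.$$
On this set the coordinates of $v_{t+1}$ are bounded by the integrable variable $B_{t+1}^2$. The mean of a bounded $\bR^d$-valued function lies in the convex hull of its values. By Carath\'eodory's theorem and measurable selection, there are $\cF_{t+1}$-measurable points $a^0,\ldots,a^d\in\Gamma$ and weights $\mu_0,\ldots,\mu_d$ such that, almost surely,
$$\sum_j\mu_jv_{t+1}(\hat y_t,\xi_{t+1},a^j)=\int v_{t+1}(\hat y_t,\xi_{t+1},a)\,Q_t(\mathrm{d}a\mid\hat y_t,\xi_{t+1}).$$
Apply the quoted theorem with $\mathcal{A}=\cF_{t+1}$ and $\mathcal{B}=\cF_t$, and set $\hat a_{t+2}=a^j$ on $E_j$. For $\cF_{t+1}$-measurable variables, conditioning on $\cF_t$ and on $\cT_t$ gives the same result. Thus \eqref{eq-step} holds, and $\hat y_{t+1}$ is $\cF_{t+1}$-measurable. \qed

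\subsection{Proof of Theorem~\ref{thm-sunspot}}

If $\cT$ is nowhere equivalent to the countably generated $\sigma$-algebra $\cF$, then $\cT$ has an atomless sub-$\sigma$-algebra independent of $\cF$; see \cite{HSS2017} and \cite[Lemma~1]{HS2013}. Hence there is a uniform variable $U$ on $T$ that is independent of $\xi$. Choose a Borel mapping $\Phi_t$ such that $\Phi_t(y,x,\cdot)$ carries Lebesgue measure to $Q_t(\cdot\mid y,x)$ for all $(y,x)$. Then
$$\hat a_{t+2}=\Phi_t\big(\hat y_t,\xi_{t+1},U(\omega_{t+1})\big)$$
satisfies \eqref{eq-step}.\footnote{For this way of realizing a transition probability as a conditional distribution, see \cite[Lemma~4.4]{HK1984} and \cite[Theorem~2]{HS2013}.} \qed

\section{Proof of Theorem~\ref{thm-non}}\label{sec-proof-non}

Put $b=\beta^{-1/\gamma}>1$, $\chi=(1-\beta)^{1/(\gamma-1)}$ and $\rho(r)=(\beta r)^{1/\gamma}$. Note that $1/b\le\rho(r)\le r$ for $r\ge1$. Since $\gamma>1$, the function $\rho$ is strictly concave and $r/\rho(r)$ has a positive derivative.

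\subsection{Construction of the economy}

\paragraph{Prices at date 2.}
Fix $X\ge2b$ so large that the positive function $(\rho(r)X-1)/(r+\rho(r))$ has a negative derivative on $[1,2]$. Let
$$M_0=2+2b(X+2),\qquad M_1=M_0+4X,\qquad M_2=2M_1+4.$$
For $\Lambda>0$, define $\varphi$ and $\kappa$ on $[1,2]$ by the linear differential equation
$$\Lambda\varphi'(r)=-\kappa(r),\qquad\kappa(r)=\frac{\rho(r)X-\varphi(r)}{r+\rho(r)},\qquad\varphi(1)=1.$$
As $\Lambda\to\infty$, we have $\varphi\to1$ and $\varphi'\to0$ uniformly. Fix $\Lambda>8M_2/\chi$ so large that $\kappa>0$, $\kappa'<0$ and $1/2\le\varphi\le1$. Then $\varphi$ is decreasing and convex, and $\kappa<X<M_1$.

Define $f_2$ on $[\kappa(2),\kappa(1)]$ by
$$f_2(\kappa(r))=r\kappa(r)+\Lambda\varphi(r).$$
Differentiation gives $f_2'(\kappa(r))=r$. Thus $f_2$ is concave, and the wage at $\kappa(r)$ is $\Lambda\varphi(r)$. Continue $f_2$ along its tangent to $[\kappa(1),M_1]$, and put $F=f_2(M_1)$. Choose $\varepsilon\in(0,\kappa(2))$ with
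\begin{equation}\label{eq-eps}
4\varepsilon+4b\,\varepsilon^{1/\gamma}F^{1-1/\gamma}<2b,
\end{equation}
and continue $f_2$ along its tangent to $[\varepsilon,\kappa(2)]$.

\paragraph{Two kinds of savers.}
Consider a two-period problem with resources $y$, gross return $r$, and future labor income $\varphi(r)l$. The unconstrained optimal saving is
$$\sigma(y,l,r)=\frac{\rho(r)y-\varphi(r)l}{r+\rho(r)}.$$
It is linear in $(y,l)$, and $\sigma(X,1,r)=\kappa(r)$.

Since $r/\rho(r)$ is strictly increasing and $\varphi/\rho$ is strictly decreasing, there are $\bar\sigma,l_1>0$ for which $(\bar\sigma r+l_1\varphi(r))/\rho(r)$ has the same value at $r=1$ and $r=2$. Denote this value by $x-\bar\sigma$. After scaling, we may assume that $x<1$ and $l_1<1$. The function
$$(r+\rho(r))\big(\sigma(x,l_1,r)-\bar\sigma\big)=(x-\bar\sigma)\rho(r)-\bar\sigma r-l_1\varphi(r)$$
is strictly concave and vanishes at $1$ and $2$, so it is positive in between. By continuity, we can choose $l_2\in(l_1,1)$ and $a^*\in(0,x)$ such that
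\begin{equation}\label{eq-active}
\sigma(x-a^*,l_j,r)>0\quad\text{for }j=1,2\text{ and }r\in[1,2].
\end{equation}
Let $g_j(r)=u'(x-\sigma(x,l_j,r))$. At $r=1$ and $r=2$, we have
$$\sigma(x,l_2,r)=\bar\sigma-(l_2-l_1)\frac{\varphi(r)}{r+\rho(r)},$$
which is larger at $r=2$. Therefore
\begin{equation}\label{eq-shape}
g_1(1)=g_1(2)<g_1(r)\quad\text{for }1<r<2,\qquad g_2(1)<g_2(2).
\end{equation}
Put $\bar g_j=\theta g_j(1)+(1-\theta)g_j(2)$.

\paragraph{The continuation.}
Let $f(k)=A\sqrt k$. Choose $A$ so large that
\begin{equation}\label{eq-A}
\frac{k}{f(k)}+\frac1{\rho(f'(k))}<1\quad\text{for }0<k\le F,
\qquad
\frac{\chi f(k)}{2\rho(f'(k))}>M_2\quad\text{for }k\ge1.
\end{equation}
The second requirement can be met because its left side equals $\chi b(A/2)^{1-1/\gamma}k^{(1+1/\gamma)/2}$.

\begin{exam}\label{exam}
\upshape
Let $S=\{1,2,\ldots\}\cup\{\sA_1,\sA_2,\sB,\sW\}$ and $z=\xi_1$. Initially, state $i\ge1$ has mass $p_i=2^{-i-2}$, state $\sB$ has mass $1/4$, and state $\sW$ has mass $1/2$. Put $j(i)=\min\{i,2\}$. At date $1$, a household in state $i$ moves to $\sA_{j(i)}$ with probability $z^i$, and to $\sW$ otherwise. No other changes of state occur. Let $n_j$ be the resulting mass of $\sA_j$, and let $n=n_1+n_2\le1/4$. Consider the following table.
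\begin{center}
\begin{tabular}{c|c|c|c}
state & mass from date 1 on & labor income at date 1 & labor units at date 2\\ \hline
$\sA_j$ & $n_j$ & $x-a^*$ & $l_j$\\
$\sB$ & $1/4$ & $4(X-nx)$ & $4(1-n_1l_1-n_2l_2)$\\
$\sW$ & $3/4-n$ & $1$ & $(\Lambda-1)/(3/4-n)$
\end{tabular}
\end{center}

\emph{Date 0.} Resources are $1$ in state $\sB$, $M_0$ in state $\sW$, and $x_i$ in state $i$, where $x_i>a^*$ is defined by
\begin{equation}\label{eq-xi}
u'(x_i-a^*)=\beta\,\bE\big[z^i\bar g_{j(i)}+(1-z^i)u'(1+a^*)\big].
\end{equation}
The right side is at least $\beta u'(2)$, so $x_i\le1+2b<M_0$. To obtain these resources, let $A_0$ be their mean, let $f_0(k)=A_0\sqrt k$, and let both $a_0(s)$ and $\ell_0(s)$ equal the resources of $s$ divided by $A_0$.

\emph{Date 1.} Let $\bar w\in[X,X+1]$ be the mean of the incomes in the table. Take $\ell_1$ to be income divided by $\bar w$, and $f_1(k)=k+\bar w$ on $[1,M_0]$.

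\emph{Date 2.} The labor units in the table have mean $\Lambda$. Take $\ell_2$ to be labor units divided by $\Lambda$, and $f_2$ as above on $[\varepsilon,M_1]$.

\emph{Dates $t\ge3$.} Take $\ell_t=1$ and $f_t=f$.

All endowments not yet specified, which concern unoccupied states, are equal to one.
\end{exam}

It remains to extend $f_1$ and $f_2$ beyond the intervals $[k^-,k^+]$ on which they have been defined. With $w^-$ denoting the wage at $k^-$, we prescribe
$$f_t'(k)=
\begin{cases}
f_t'(k^-)+\dfrac{w^-}{\sqrt{k^-}}\Big(\dfrac1{\sqrt k}-\dfrac1{\sqrt{k^-}}\Big), & k<k^-,\\[2ex]
f_t'(k^+)\sqrt{k^+/k}, & k>k^+.
\end{cases}$$
The extension is concave and continuously differentiable, with $f_t(0+)=0$. Both $w_t(k)/\sqrt k$ and $kR_t(k)/\sqrt k$ are bounded above and away from zero, uniformly in $z$. Thus \eqref{eq-ass} holds with $\alpha=1/2$, $\delta=1$ and a constant $Z_t$.

\subsection{Equilibrium savings}

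Fix an equilibrium of Example~\ref{exam}, for an arbitrary $\cT$. All statements below hold almost surely and concern individual histories of positive probability.

A household can always save a little more and consume the proceeds at the next date. Hence the inequality in \eqref{eq-euler} holds with $\cG_t=\cT_t$, and Lemma~\ref{lem-agg} applies. The opposite variation is feasible if saving is positive and next period's consumption has a positive $\cT_t$-measurable lower bound. In that case \eqref{eq-euler} holds with equality.

\begin{lem}\label{lem-range}
We have $1\le K_1\le M_0$ and $\varepsilon\le K_2\le M_1$. Every household has resources at most $M_1$ at date $1$.
\end{lem}

\begin{proof}
Resources at date $0$ are at most $M_0$, so $K_1\le M_0$. Suppose that $K_1<1$. Then $R_1\ge1$. The households that start in $\sW$ have mass $1/2$. They therefore save less than $2$, and their resources at date $1$ are at most $2f_1(K_1)\le2(X+2)$. By the Euler inequality they consume at most $2b(X+2)$ at date $0$. Their initial resources are then less than $M_0$, a contradiction.

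Consequently $R_1=1$, and labor incomes at date $1$ are those in the table. Resources at that date are at most $M_0+4X=M_1$, so $K_2\le M_1$.

A household in state $\sB$ has resources at least $4X-1\ge6b$ at date $1$, and saves at most $4K_2$. On the event $\{K_2<\varepsilon\}$, we have $R_2\ge2$, $R_2K_2\le F$ and $w_2\le\Lambda$. Its consumption at date $2$ is then at most $4R_2K_2+4$. By the Euler inequality, its resources at date $1$ are at most
$$4K_2+\frac{4R_2K_2+4}{\rho(R_2)}\le4\varepsilon+4b\,\varepsilon^{1/\gamma}F^{1-1/\gamma}+4b.$$
This is less than $6b$ by \eqref{eq-eps}, so the event is null.
\end{proof}

From now on write $r=R_2$. This variable is $\cT_1$-measurable and takes values in $[1,2]$. One labor unit earns $\varphi(r)$ at date $2$.

\begin{lem}\label{lem-saving}
At date $1$, households in state $\sW$ save nothing. Every other household saves $\sigma(y,l,r)$, where $y$ denotes its resources and $l$ its labor units at date $2$. At date $0$, households in state $\sB$ save nothing.
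\end{lem}

\begin{proof}
For $t\ge2$, Lemma~\ref{lem-agg} gives
\begin{equation}\label{eq-cont}
f_t(K_t)-K_{t+1}\le\frac{f(K_{t+1})}{\rho(f'(K_{t+1}))}.
\end{equation}
We have $K_3\le F$. If $K_{t+1}<K_3\le K_t$ for some $t\ge3$, then \eqref{eq-cont} and \eqref{eq-A} give $f(K_t)<f(K_{t+1})$, which is impossible. Hence $K_t\ge K_3$, and so $w_t\ge w_3$, for all $t\ge3$.

By saving nothing from date $3$ on, a household obtains a continuation utility of at least $u(w_3)/(1-\beta)$. Since $u<0$, its equilibrium continuation utility is at most $u(c_3)$. It follows that $c_3\ge\chi w_3$, a bound known at date $2$. The Euler equality now shows that any household with positive saving at date $2$ has
$$c_2\ge\underline c:=\frac{\chi w_3}{\rho(R_3)}=\frac{\chi f(K_3)}{2\rho(f'(K_3))}.$$
If $K_3\ge1$, then $\underline c>M_2$ by \eqref{eq-A}. If $K_3<1$, then \eqref{eq-cont} and $f_2(K_2)\ge\Lambda/2$ give $\underline c\ge\chi(\Lambda/2-1)/2\ge\chi\Lambda/8>M_2$.

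A household outside $\sW$ has resources at most $2M_1+4=M_2$ at date $2$, so it saves nothing at that date. Its Euler condition at date $1$ therefore gives the saving $\max\{\sigma(y,l,r),0\}$. In states $\sA_1$ and $\sA_2$ we have $\sigma(y,l,r)>0$ by \eqref{eq-active}. The same holds in state $\sB$, where $\rho(r)y\ge6>\varphi(r)l$.

A household in state $\sW$ has resources at least $\Lambda/2>M_2$ at date $2$. Whether or not it saves at that date, $c_2>M_2$. Positive saving at date $1$ would imply $c_1\ge M_2/\rho(r)>M_1$, which exceeds its resources.

Finally, in state $\sB$ we have $c_1=y-\sigma(y,l,r)\ge y/2>1\ge c_0$. As $\beta R_1<1$, the Euler equality at date $0$ fails, so saving is zero.
\end{proof}

\subsection{The independent event}

Let $a^*+d_i$ be the saving at date $0$ in state $i\ge1$. The numbers $d_i$ are deterministic and bounded. Hence
$$D(z)=\sum_{i\ge1}p_id_iz^i$$
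is analytic on $(-2,2)$.

\begin{lem}\label{lem-signs}
We have $r=1$ on $\{D(z)>0\}$ and $r=2$ on $\{D(z)<0\}$. Moreover, for every $i\ge1$,
\begin{equation}\label{eq-sign}
\operatorname{sgn}d_i=\operatorname{sgn}\bE\big[z^i\big(g_{j(i)}(r)-\bar g_{j(i)}\big)\big],
\end{equation}
where $\operatorname{sgn}0=0$.
\end{lem}

\begin{proof}
At date $1$, the households outside $\sW$ have total resources
$$\sum_ip_iz^i(x+d_i)+(X-nx)=X+D(z).$$
Their labor units at date $2$ add up to one. By Lemma~\ref{lem-saving} and the linearity of $\sigma$,
$$K_2=\sigma(X+D(z),1,r)=\kappa(r)+\frac{\rho(r)}{r+\rho(r)}\,D(z).$$
By the definition of $f_2$, the difference $K_2-\kappa(r)$ is zero if $1<r<2$, nonnegative if $r=1$, and nonpositive if $r=2$. This proves the first assertion.

For $-a^*\le d<x_i-a^*$, let
$$\Delta_i(d)=\beta\,\bE\Big[z^iu'\big(x+d-\sigma(x+d,l_{j(i)},r)\big)+(1-z^i)u'(1+a^*+d)\Big]-u'(x_i-a^*-d).$$
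This function is strictly decreasing. By Lemma~\ref{lem-saving}, the Euler condition at date $0$ says that $\Delta_i(d_i)\le0$, with equality if $d_i>-a^*$. Since $a^*>0$, it follows that $d_i$ has the sign of $\Delta_i(0)$. By \eqref{eq-xi}, $\Delta_i(0)$ is $\beta$ times the expectation in \eqref{eq-sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-non}]
Suppose that $D$ is not identically zero. Then it has finitely many zeros in $[0,1]$, so $D(z)\ne0$ almost surely. By Lemma~\ref{lem-signs} and \eqref{eq-shape},
$$g_1(r)=\bar g_1\quad\text{and}\quad D(z)\big(g_2(r)-\bar g_2\big)<0\quad\text{almost surely.}$$
The first relation and \eqref{eq-sign} give $d_1=0$. The second then gives
$$0>\bE\big[D(z)\big(g_2(r)-\bar g_2\big)\big]=\sum_{i\ge2}p_id_i\,\bE\big[z^i\big(g_2(r)-\bar g_2\big)\big].$$
But every term of this sum is nonnegative by \eqref{eq-sign}. This contradiction shows that $d_i=0$ for all $i$.

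For $i=1$, \eqref{eq-sign} now reads $\bE[z(g_1(r)-\bar g_1)]=0$. By \eqref{eq-shape}, this forces $r\in\{1,2\}$ almost surely. Therefore
$$g_2(r)-\bar g_2=\big(g_2(1)-g_2(2)\big)\big(1_{\{r=1\}}-\theta\big).$$
For $i\ge2$, \eqref{eq-sign} gives $\bE[z^i(1_{\{r=1\}}-\theta)]=0$. Thus the bounded function $z^2\big(\bP(r=1\mid z)-\theta\big)$ is orthogonal to every polynomial in $z$. By the Weierstrass theorem,
$$\bP(r=1\mid z)=\theta\quad\text{almost surely.}$$
The event $\{r=1\}$ depends only on $\omega_1$, so it defines an element of $\cT$ that has probability $\theta$ and is independent of $\cF$. If $\cT=\cF$, this event would be independent of itself, which is impossible for $0<\theta<1$.
\end{proof}

\end{document}
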